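\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,total={6in,8.5in}]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]

\title{Chemical distance in scale-free geometric random graphs:\\
a short proof with tight fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gracar, Grauer and M\"orters determined when a geometric random graph with long
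edges and scale-free degrees is ultrasmall, and found the asymptotic chemical
distance in that regime. We give a short, self-contained proof of these results.
The lower bounds come from a single induction, which shows that a path stopped at
its first unusually powerful vertex obeys a bound of the same form as one edge.
The upper bound uses neither sprinkling nor any property of the infinite
component. The argument also excludes ultrasmallness on the phase boundary, and
shows that in the ultrasmall regime the fluctuations of the chemical distance
are tight.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background}

A graph embedded in $\R^d$ is called \emph{ultrasmall} if the graph distance, or
chemical distance, of two remote vertices in the same component grows like the
iterated logarithm of their Euclidean distance. The standard non-spatial
scale-free networks have doubly logarithmic distances as soon as their degrees
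have infinite variance, see van der Hofstad et al.~\cite{HHZ} and Dereich et
al.~\cite{DMM}. Geometry can move this threshold. Gracar, Grauer and
M\"orters~\cite{GGM} considered a class of spatial graphs with power-law exponent
$1+1/\gamma$, in which typical vertices at distance $r$ are adjacent with
probability of order $r^{-\delta d}$. They proved that the threshold is
$\gamma=\delta/(\delta+1)$, and that above it the chemical distance of connected
vertices located at $x$ and $y$ is asymptotic to
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac{4\log\log|x-y|}{\log\lambda},
\qquad\text{where}\quad \lambda:=\frac{\gamma}{\delta(1-\gamma)}.
\end{equation}
The corresponding upper bound for spatial preferential attachment is due to
Hirsch and M\"onch~\cite{HM}. The same threshold governs robustness under
percolation, see Jacob and M\"orters~\cite{JM}, Gracar et al.~\cite{GLM} and
Gracar and M\"onch~\cite{GM}. Gracar and Korfhage~\cite{GK} have adapted the
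methods of~\cite{GGM} to Boolean models with convex grains.

The hard part of~\cite{GGM} is the lower bound. Two powerful vertices that are
close to each other are joined by very many paths, so plain path counting gives
the wrong constant. To overcome this, \cite{GGM} passes to an enlarged graph with
two kinds of edges. Its shortcut-free paths are cut into a backbone and
connecting pieces, and are classified by two families of coloured binary trees.
Separate recursions are then solved for the pieces, for the backbone and for a
non-spatial comparison model.

In the present paper all of this is replaced by one integral inequality
(Lemma~\ref{lem:conv}) and one induction in the original graph
(Lemma~\ref{lem:ascent}). The new ingredient is a class of paths which has the
truncation of marks built into its definition and is closed under splitting. We
also replace the sprinkling argument in the upper bound of~\cite{GGM}, which
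needs uniqueness of the infinite component and continuity of the percolation
probability, by an elementary estimate (Lemma~\ref{lem:entry}).

Several ideas are taken from earlier work. We truncate first moments as
in~\cite{DMM,GGM}. Splitting at the most powerful interior vertex, the spatial
estimate~\eqref{eq:two}, and the insight that paths between nearby powerful
vertices should not be counted come from~\cite{GGM}, which builds on~\cite{GLM}.
Proving a suitably guessed two-point bound by induction on the path length is in
the spirit of Trapman~\cite{T}, Biskup~\cite{B} and Lakis et al.~\cite{LLPS}.
That approach splits at a long edge and uses the BK inequality, which is not
available here. The layers and common neighbours in Section~\ref{sec:upper}
follow~\cite{JM,HM}. No result from any of these papers is used in our proofs.

\subsection{Framework}

Let $\X$ be a Poisson process of intensity one on $\R^d\times(0,1)$. A point
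$\x=(x,t)$ has \emph{location} $x$ and \emph{mark} $t$. The smaller the mark, the
more powerful the vertex. A geometric random graph $\G$ is specified by the
conditional law of its edges given its vertex set $\V$. We write $\x\sim\y$ for
adjacency, $\dist$ for the graph distance, and $\x\leftrightarrow\y$ if
$\dist(\x,\y)<\infty$. For a finite set $S\subset\R^d\times(0,1)$ let $\P_S$ be
the law of the graph with $\V=\X\cup S$, and put $\P_{\x,\y}=\P_{\{\x,\y\}}$.

Fix $\delta>1$ and $0\le\gamma<1$. The following are the two assumptions
of~\cite{GGM}. They are understood to hold under the laws $\P_S$.

\begin{assum}\label{ass:1}
There is $\kappa>0$ with the following property. If $I$ is a finite set of pairs
of vertices $\x=(x,t)$, $\y=(y,s)$, and no vertex belongs to more than two pairs,
then
\[
\P\big(\x\sim\y\text{ for all }\{\x,\y\}\in I\,\big|\,\V\big)
\le\prod_{\{\x,\y\}\in I}\kappa\,(t\wedge s)^{-\delta\gamma}
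(t\vee s)^{\delta(\gamma-1)}|x-y|^{-\delta d}.
\]
\end{assum}

Since pairs may be omitted from $I$, each factor can be replaced by its minimum
with one. No independence is assumed here.

\begin{assum}\label{ass:2}
The edges are conditionally independent given $\V$, and there is $\alpha>0$ such
that all distinct vertices $\x=(x,t)$, $\y=(y,s)$ satisfy
\[
\P(\x\sim\y\mid\V)\ge
\alpha\big(1\wedge(t\wedge s)^{-\delta\gamma}|x-y|^{-\delta d}\big).
\]
\end{assum}

In~\cite{GGM} this bound contains a second constant, which can be absorbed
in~$\alpha$. Its left-hand side is written there as $\P_{\x,\y}(\x\sim\y)$. The
two forms agree when the probability of an edge is a function of its endpoints,
and the conditional form is the one used in the proof of~\cite[Lemma~3.1]{GGM}.

We need two standard tools. \emph{Mecke's equation}~\cite[Theorem~4.4]{LP} gives,
for measurable $F\ge0$,
\[
\E_S\sum_{\substack{\z_1,\dots,\z_m\in\X\\ \text{distinct}}}F(\z_1,\dots,\z_m,\G)
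=\int\E_{S\cup\{\z_1,\dots,\z_m\}}F(\z_1,\dots,\z_m,\G)\dd\z_1\cdots\dd\z_m .
\]
\emph{Harris' inequality}~\cite{H} states that, for independent edges, increasing
events are positively correlated.

\subsection{Statement of the main results}

In both theorems $\x=(x,t)$ and $\y=(y,s)$ have fixed marks. Recall $\Lambda$ and
$\lambda$ from~\eqref{eq:Lambda}, and note that $\lambda>1$ exactly when
$\gamma>\frac{\delta}{\delta+1}$.

\begin{theorem}\label{thm:lower}
Suppose that Assumption~\ref{ass:1} holds.
\begin{itemize}
\item[(a)] If $\gamma\le\frac{\delta}{\delta+1}$, the graph is
\textbf{not ultrasmall}: for every $M>0$,
\[
\lim_{|x-y|\to\infty}\P_{\x,\y}\big(\dist(\x,\y)\le M\log\log|x-y|\big)=0.
\]
\item[(b)] If $\gamma>\frac{\delta}{\delta+1}$, then
\[
\lim_{D\to\infty}\ \limsup_{|x-y|\to\infty}\
\P_{\x,\y}\big(\dist(\x,\y)\le\Lambda-D\big)=0.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:limit}
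Suppose that Assumptions~\ref{ass:1} and~\ref{ass:2} hold with
$\gamma>\frac{\delta}{\delta+1}$. Then
\[
\lim_{D\to\infty}\ \limsup_{|x-y|\to\infty}\
\P_{\x,\y}\big(|\dist(\x,\y)-\Lambda|>D\,\big|\,\x\leftrightarrow\y\big)=0.
\]
In particular the graph is \textbf{ultrasmall} and, conditionally on
$\x\leftrightarrow\y$,
\[
\frac{\dist(\x,\y)}{\log\log|x-y|}\longrightarrow
\frac{4}{\log\frac{\gamma}{\delta(1-\gamma)}}
\qquad\text{in probability as }|x-y|\to\infty.
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item These are Theorems~1.1 and~1.2 of~\cite{GGM} with two additions: the
boundary case in Theorem~\ref{thm:lower}(a), and tightness in
Theorem~\ref{thm:limit}.
\item In~\cite{GGM} part~(b) is displayed without the constant $D$, as
$\dist(\x,\y)\ge\Lambda$ with high probability. What is proved there, at the end
of Section~2.2, is the statement above. The version without $D$ is false for
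every graph satisfying both assumptions, by Proposition~\ref{prop:upper}(b)
below.
\item The paper~\cite{GGM} also has two supplements which are not part of these
theorems and which we do not reprove. One is an explicit, almost logarithmic
bound in case~(a). The other is an upper bound stated under
Assumption~\ref{ass:2} alone.
\end{itemize}

\subsection{Examples}

In the \emph{soft Boolean model}, $\x\sim\y$ if
$|x-y|\le X_{\x\y}\,(t^{-\gamma/d}+s^{-\gamma/d})$, where the $X_{\x\y}$ are
independent copies of a variable with $\P(X>r)\asymp r^{-\delta d}$ as
$r\to\infty$. In the \emph{age-dependent random connection model}~\cite{GGLM},
edges are present independently with probability
$\varphi((t\wedge s)^\gamma(t\vee s)^{1-\gamma}|x-y|^d)$, and we take
$\varphi(r)\asymp1\wedge r^{-\delta}$. Both models satisfy both assumptions.
Examples with dependent edges, to which Theorem~\ref{thm:lower} applies, can be
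found in~\cite[Section~1.4]{GGM}.

\section{Proof of the lower bounds for the chemical distance}

In this section only Assumption~\ref{ass:1} is in force. All paths are
self-avoiding. The constant $C$ depends only on $d,\gamma,\delta,\kappa$ and may
change from line to line.

\subsection{Outline of the proof}

Heuristically, a vertex with small mark $t$ has about $t^{-\gamma}$ neighbours.
Each of them is adjacent to the nearest vertex with mark below $s$ with
probability about $s^{\delta(1-\gamma)}$. Two steps therefore lead from mark $t$
to mark $s=t^\lambda$, and $k$ steps should not lead much below $t^{\theta^k}$,
where $\theta=\sqrt\lambda$.

We accordingly define thresholds $\ell_k(t)$, and do so for every starting mark
$t$ at once. An \emph{ascent} is a path that ends in its most powerful vertex and
respects the thresholds of its starting point until then. Cutting an ascent at
its most powerful interior vertex gives two shorter ascents. This lets us bound
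the probability of an ascent by induction on its length. A path stopped when it
first violates a threshold is an ascent, so violations are unlikely. The
remaining paths can be counted crudely.

\subsection{The ultrasmall regime}

Let $\lambda>1$, and put $\theta=\sqrt\lambda$ and $\eta=(1-\gamma)(\theta-1)$.
For $0<\eps<\frac12\wedge\kappa^{-1/\delta}$, $t\in(0,1)$ and $k\ge0$, define
weights $w_k(t)$ and thresholds $\ell_k(t)$ by
\begin{equation}\label{eq:def}
w_0(t)=t^{\gamma-1},\qquad
w_{k+1}(t)=\eps^{-1}\big(\eps^{-k}w_k(t)\big)^{\theta},\qquad
\ell_k(t)^{1-\gamma}\,w_k(t)=\eps^k .
\end{equation}
Thus $w_k(t)$ is a constant multiple of $t^{-(1-\gamma)\theta^k}$. The ratio
$w_{k+1}/w_k=\eps^{-1-k\theta}w_k^{\theta-1}$ exceeds one and increases with $k$.
In particular $t=\ell_0(t)>\ell_1(t)>\cdots$. For $i,j\ge1$ and $k=i+j$ we have
\begin{align}
w_{k-1}(t)&\le\eps^kt^{\eta}\,w_k(t),\label{eq:wa}\\
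w_i(t)\,w_j(t)&\le t^{\gamma-1}w_k(t),\label{eq:wb}\\
w_j(\ell_i(t))&\le w_k(t).\label{eq:wc}
\end{align}
Indeed, \eqref{eq:wa} follows from the formula for the ratio and $w_{k-1}\ge w_0$.
Inequality~\eqref{eq:wb} says that $w_j/w_0\le w_{i+j}/w_i$, which holds because
the ratios increase. Finally, \eqref{eq:wc} is an equality for $j=1$, and the
recursion carries it from $j$ to $j+1$ because $\eps^{-j}\le\eps^{-i-j}$.

\paragraph{Connecting powerful vertices.}
Let $\rho(a)=1\wedge a^{-\delta}$. For $A,B>0$,
\begin{align}
\int_{\R^d}\rho\big(|z|^d/A\big)\dd z&\le CA,\label{eq:one}\\
\int_{\R^d}\rho\big(|x-z|^d/A\big)\,\rho\big(|z-y|^d/B\big)\dd z
&\le C\,AB\,(A\vee B)^{\delta-1}|x-y|^{-\delta d}.\label{eq:two}
\end{align}
The first bound is a change of scale. The second follows from it, since one of
$|x-z|$ and $|z-y|$ is at least $|x-y|/2$. For $k\ge1$ and arbitrary points
$\x=(x,t)$, $\y=(y,s)$ set
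\[
p_k(\x,\y)=\rho\bigg(\frac{|x-y|^d}{(t\wedge s)^{-\gamma}\,w_k(t\vee s)}\bigg).
\]

\begin{lemma}\label{lem:conv}
For all sufficiently small $\eps$ the following holds. If $k\ge2$, $s<t$ and
$p_k(\x,\y)<1$, then
\[
\sum_{i=1}^{k-1}\ \int_{\R^d\times(s\vee\ell_i(t),1)}
p_i(\x,\z)\,p_{k-i}(\z,\y)\dd\z\le p_k(\x,\y).
\]
\end{lemma}

\begin{proof}
Put $V=s^{-\gamma}w_k(t)$, so that $p_k(\x,\y)=V^\delta|x-y|^{-\delta d}$. Fix
$i$, and write $j=k-i$ and $\z=(z,u)$. We integrate over $z$
using~\eqref{eq:two} with
\[
A=(t\wedge u)^{-\gamma}w_i(t\vee u),\qquad B=s^{-\gamma}w_j(u).
\]
It remains to integrate $AB(A\vee B)^{\delta-1}$ over $u$.

First let $s\vee\ell_i(t)<u<t$. Then $A\le V$ because $u>s$, and $B\le V$
by~\eqref{eq:wc}. The function $u^{-\gamma}w_j(u)$ is a multiple of a power of
$u$ with exponent at most $-1-\eta$. Hence, by~\eqref{eq:def} and~\eqref{eq:wc},
this range contributes at most
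\[
V^{\delta-1}s^{-\gamma}w_i(t)\int_{\ell_i(t)}^tu^{-\gamma}w_j(u)\dd u
\le\frac{V^{\delta-1}}{\eta}\,s^{-\gamma}\,w_i(t)\,\ell_i(t)^{1-\gamma}\,
w_j(\ell_i(t))\le\frac{\eps^i}{\eta}\,V^\delta .
\]

Now let $u>t$. By~\eqref{eq:wb} and~\eqref{eq:wa},
\[
AB\le u^{-1}(u/t)^{\gamma}\,s^{-\gamma}w_k(u),\qquad
A\vee B\le s^{-\gamma}w_{k-1}(u)\le\eps^ku^\eta\,s^{-\gamma}w_k(u).
\]
The choice of $\theta$ ensures that
$\delta(1-\gamma)\theta^k\ge\delta(1-\gamma)\theta^2=\gamma$, and therefore
$(u/t)^\gamma w_k(u)^\delta\le w_k(t)^\delta$. So this range contributes at most
\[
V^\delta\int_0^1(\eps^ku^\eta)^{\delta-1}\,\frac{\mathrm du}{u}
\le\frac{\eps^{i(\delta-1)}}{\eta(\delta-1)}\,V^\delta .
\]
Altogether, the sum in the lemma is at most
$C\,p_k(\x,\y)\sum_{i\ge1}(\eps^i+\eps^{i(\delta-1)})$, where $C$ does not depend
on $\eps$.
\end{proof}

From now on $\eps$ is as in Lemma~\ref{lem:conv}. A path $(\x_0,\dots,\x_k)$ of
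length $k\ge1$ with marks $t_0,\dots,t_k$ is an \emph{ascent} if
\[
t_i>t_k\quad\text{and}\quad t_i\ge\ell_i(t_0)\qquad\text{for all }0\le i<k.
\]
We say that it \emph{joins} the unordered pair $\{\x_0,\x_k\}$.

Suppose that $k\ge2$ and that the marks are distinct. Let $\x_i$ be the interior
vertex with the smallest mark $u$. Then $u\ge t_k\vee\ell_i(t_0)$, and the two
pieces are again ascents:
\begin{itemize}
\item $(\x_i,\dots,\x_k)$ is an ascent, as its last mark is below $u$ and all its
other marks are at least~$u$;
\item if $u>t_0$, then $(\x_i,\dots,\x_0)$ is an ascent for the same reason;
\item if $u<t_0$, then $(\x_0,\dots,\x_i)$ is an ascent, as it ends in its
smallest mark and inherits the thresholds.
\end{itemize}
The next lemma treats several ascents at once, which makes up for the lack of a
BK inequality.

\begin{lemma}[Ascent lemma]\label{lem:ascent}
Let $S$ be finite, let $I$ be a set of pairs of points of $S$ with no point in
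more than two pairs, and let $k_e\ge1$ be an integer for each $e\in I$. Consider
the event that each $e\in I$ is joined by an ascent of length $k_e$, the
interiors of these ascents being disjoint from each other and from $S$. Its
$\P_S$-probability is at most $\prod_{e\in I}p_{k_e}(e)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_e(k_e-1)$, for all $S$ and $I$ simultaneously. If the
sum is zero, the claim follows from Assumption~\ref{ass:1}, because
$w_1(t)\ge\kappa^{1/\delta}t^{\gamma-1}$. Otherwise pick $e=\{\x,\y\}$ with
$k=k_e\ge2$. The ends of an ascent have different marks, so we may assume $s<t$.

If $p_k(\x,\y)=1$, delete $e$ from $I$ and apply the induction hypothesis.

If $p_k(\x,\y)<1$, split the ascent from $\x$ to $\y$ as above; its marks are
almost surely distinct. This gives $i\in\{1,\dots,k-1\}$ and a point $\z\in\X$
with mark at least $s\vee\ell_i(t)$ such that the event of the lemma occurs for
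$S\cup\{\z\}$, with $e$ replaced by the pairs $\{\x,\z\}$ and $\{\z,\y\}$ of
lengths $i$ and $k-i$. Every point is still in at most two pairs, and
$\sum_e(k_e-1)$ has decreased by one. By Mecke's equation and the induction
hypothesis, the probability is at most
\[
\prod_{f\in I\setminus\{e\}}p_{k_f}(f)\ \sum_{i=1}^{k-1}\
\int_{\R^d\times(s\vee\ell_i(t),1)}p_i(\x,\z)\,p_{k-i}(\z,\y)\dd\z ,
\]
and Lemma~\ref{lem:conv} completes the induction.
\end{proof}

\paragraph{Probability bounds for bad paths.}
We now work under $\P_{\x,\y}$, with $\x=(x,t)$ and $\y=(y,s)$ as in the theorem.
A path $(\x,\x_1,\dots,\x_k)$ with $\x_i=(x_i,t_i)\in\X$ is \emph{good} if
$t_i\ge\ell_i(t)$ for all $i$, and \emph{bad} otherwise. The thresholds decrease,
so a bad path stopped at its first violation is an ascent. Mecke's equation,
Lemma~\ref{lem:ascent}, \eqref{eq:one} and~\eqref{eq:def} give
\begin{equation}\label{eq:bad}
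\begin{aligned}
\P_{\x,\y}(\text{a bad path starts in }\x)
&\le\sum_{k\ge1}\int_{\R^d\times(0,\ell_k(t))}p_k(\x,\z)\dd\z\\
&\le C\sum_{k\ge1}\ell_k(t)^{1-\gamma}w_k(t)\le C\eps .
\end{aligned}
\end{equation}

\paragraph{Probability bounds for good paths.}
By~\eqref{eq:def}, the sequence
\[
\theta^{-k}\log w_k(t)
=\log w_0(t)+\log(1/\eps)\sum_{i=0}^{k-1}(1+i\theta)\,\theta^{-i-1}
\]
is bounded, and hence $\log(1/\ell_k(t))=O(\theta^k)$. Both ends of the $i$th
edge of a good path have marks at least $\ell_i(t)$. In Assumption~\ref{ass:1}
this edge thus contributes a factor of at most
$C\ell_i(t)^{-\delta}\rho(|x_i-x_{i-1}|^d)$, where $x_0=x$. Consider good paths
from $\x$ with at most $n$ edges, the last of which has Euclidean length at
least $r$. By Mecke's equation their expected number is at most
\begin{equation}\label{eq:good}
r^{-d(\delta-1)}\sum_{k=1}^n\prod_{i=1}^kC\ell_i(t)^{-\delta}
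\le r^{-d(\delta-1)}\exp(c\,\theta^n),
\end{equation}
where $c>0$ depends on $\eps$ and $t$, but not on $n$ or $r$. After increasing
$c$, the bounds \eqref{eq:bad} and~\eqref{eq:good} also hold for paths from $\y$,
with thresholds $\ell_i(s)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $n$ be the largest integer with $c\,\theta^n\le\frac12d(\delta-1)\log|x-y|$.
Since $\theta^2=\lambda$, we have $|2n-\Lambda|\le D$ for some $D$ not depending
on $x,y$.

If $2\le\dist(\x,\y)\le2n$, a shortest path contains an edge of length at least
$r=|x-y|/(2n)$. Follow the path from the end that is fewer steps away from this
edge, up to and including the edge. This piece has at most $n$ edges and does not
reach the other end. It is either bad or counted in~\eqref{eq:good}. Therefore
\[
\P_{\x,\y}\big(\dist(\x,\y)\le\Lambda-D\big)
\le\P_{\x,\y}(\x\sim\y)+C\eps+2\,(2n)^{d(\delta-1)}|x-y|^{-d(\delta-1)/2}.
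\]
The right-hand side tends to $C\eps$ as $|x-y|\to\infty$, and $\eps$ can be taken
arbitrarily small.
\end{proof}

\subsection{The non-ultrasmall regime}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The expression
\[
(t\wedge s)^{-\gamma}(t\vee s)^{\gamma-1}
=\frac1{t\vee s}\Big(\frac{t\vee s}{t\wedge s}\Big)^{\gamma}
\]
is nondecreasing in $\gamma$. So Assumption~\ref{ass:1} also holds for every
$\gamma'\in(\frac{\delta}{\delta+1},1)$, and part~(b) applies with $\gamma'$ in
place of $\gamma$. The constant $4/\log\frac{\gamma'}{\delta(1-\gamma')}$ exceeds
$M$ once $\gamma'$ is close enough to $\frac{\delta}{\delta+1}$.
\end{proof}

\section{Proof of the upper bound for the chemical distance}\label{sec:upper}

\begin{prop}\label{prop:upper}
Suppose that Assumptions~\ref{ass:1} and~\ref{ass:2} hold with
$\gamma>\frac{\delta}{\delta+1}$. Then
\begin{itemize}
\item[(a)] $\displaystyle\lim_{D\to\infty}\ \limsup_{|x-y|\to\infty}\
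\P_{\x,\y}\big(\Lambda+D<\dist(\x,\y)<\infty\big)=0$;
\item[(b)] $\displaystyle\liminf_{|x-y|\to\infty}\
\P_{\x,\y}\big(\dist(\x,\y)\le\Lambda-D\big)>0$ for every $D\ge0$.
\end{itemize}
\end{prop}

By~(b), $\P_{\x,\y}(\x\leftrightarrow\y)$ stays bounded away from zero.
Theorem~\ref{thm:limit} thus follows from~(a) and Theorem~\ref{thm:lower}(b).

To prove the proposition we build layers of increasingly powerful vertices, with
consecutive layers linked by common neighbours. We then show that a vertex with a
far-reaching component is a bounded number of steps from the lowest layer. The
constants $c,C>0$ may now depend on all model parameters and on the marks $t,s$,
but not on $x,y$. The same goes for the meaning of ``large''. Define
\[
\sigma_k=\exp(-\lambda^k-k^2),\qquad r_k=(\lambda^{3k}/\sigma_k)^{1/d},\qquad
R_k=\exp(\lambda^{2k}).
\]
Then $r_{k+1}/r_k\to\infty$ and $R_{k+1}/R_k\to\infty$, and $R_{k-1}$ eventually
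exceeds any fixed power of~$r_k$. We only use large indices, so that in
particular $\sigma_k<t\wedge s$.

Let $W_k=B(x,R_k)\cup B(y,R_k)$, where $B$ denotes a Euclidean ball. The
\emph{layer} $L_k$ is the set of vertices in $W_k\times(0,\sigma_k]$. Let $G_m$
be the event that the following hold for all $k\ge m$.
\begin{itemize}
\item[(i)] Every point of $W_{k-1}$ is within Euclidean distance $r_k/2$ of a
vertex of $L_k$.
\item[(ii)] If $\z\in L_k$ and $\z'\in L_{k+1}$ have locations with
$|z-z'|\le r_{k+1}$, then $\dist(\z,\z')\le2$.
\item[(iii)] Every cube $v+[0,1)^d$, $v\in\mathbb Z^d$, that meets $W_k$ contains
at most $r_k$ vertices.
\end{itemize}

\begin{lemma}\label{lem:layers}
As $m\to\infty$ we have $\P_{\x,\y}(G_m)\to1$, uniformly in $x,y$.
\end{lemma}

\begin{proof}
For~(i), cover $W_{k-1}$ by at most $CR_k^d$ cubes of diameter $r_k/2$ contained
in $W_k$. Each of them misses $L_k$ with probability
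$\exp(-c\,r_k^d\sigma_k)=\exp(-c\lambda^{3k})$. For~(iii), each of the at most
$CR_k^d$ unit cubes contains more than $r_k$ vertices with probability at most
$Ce^{-r_k}\le C\exp(-\lambda^{3k})$.

For~(ii), add two points $\z,\z'$ as described there to the vertex set. Given
$\V$, the points of $\X$ within distance $\sigma_k^{-\gamma/d}\le r_{k+1}$ of $z$
are common neighbours of $\z$ and $\z'$ independently, each with probability at
least $q=\alpha^2\sigma_{k+1}^{-\delta\gamma}(2r_{k+1})^{-\delta d}$. The number
of such points is Poisson with mean $c\sigma_k^{-\gamma}$. So the probability
that there is no common neighbour is at most $\exp(-c\sigma_k^{-\gamma}q)$. Since
$\delta(1-\gamma)=\gamma/\lambda$, for large $k$ we have
\[
\sigma_k^{-\gamma}q
=c\,\sigma_k^{-\gamma}\,\sigma_{k+1}^{\gamma/\lambda}\,\lambda^{-3\delta(k+1)}
=\exp\big(\gamma(1-1/\lambda)k^2-O(k)\big)\ge\lambda^{3k}.
\]
The pairs $(\z,\z')$ in question have total volume at most $CR_k^{2d}$, and we
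integrate over them by Mecke's equation.

Hence the probability that one of (i)--(iii) fails at level $k$ is at most
$C\exp(2d\lambda^{2k}-c\lambda^{3k})$, which is summable in $k$.
\end{proof}

\begin{lemma}\label{lem:diam}
Let $m$ be large and $|x-y|>R_m$. On $G_m$, any two vertices of $L_m$ have graph
distance at most $\Lambda+C-4m$.
\end{lemma}

\begin{proof}
Let $K$ be the smallest index with $r_K\ge|x-y|$. Then $K>m$, and
$4K\le\Lambda+C$ because $\exp(\lambda^{K-1})\le r_{K-1}^d<|x-y|^d$. By~(i) we can
fix $\z^*\in L_{K+1}$ within distance $r_{K+1}/2$ of~$x$.

Start from any $\z_m\in L_m$. By~(i) and~(ii) we successively find
$\z_k\in L_k$, $m<k\le K$, with $|z_k-z_{k-1}|\le r_k/2$ and
$\dist(\z_{k-1},\z_k)\le2$. Then
\[
|z_K-x|\le r_K+R_m+|x-y|\le3r_K\le r_{K+1}/2,
\]
so $\dist(\z_K,\z^*)\le2$ by~(ii). Thus every vertex of $L_m$ is within
$2(K+1-m)$ steps of~$\z^*$.
\end{proof}

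\begin{lemma}\label{lem:entry}
Let $N_m=\lceil r_m^{\delta d+1}\rceil$. As $m\to\infty$, uniformly in
$|x-y|>R_m$,
\[
\P_{\x,\y}\big(\x\leftrightarrow\y,\ \dist(\x,L_m)>N_m\big)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Write $r=r_m$ and $N=N_m$, and define $b$ by $b^{d(\delta-1)}=N^3$. Then $Nb$ is
at most a fixed power of $r$, so $B(x,Nb)\subset W_{m-1}$ for large $m$. Call a
vertex \emph{weak} if it is located in $W_m$ but does not belong to $L_m$. Weak
vertices have marks above $\sigma_m\ge r^{-d}$, and $\x$ is weak.

Reveal $\V$ and the edges of Euclidean length at most $b$ between weak vertices.
Let $\mathcal C$ be the component of $\x$ in the revealed graph. All other edges
remain independent, with their probabilities given $\V$. By
Lemma~\ref{lem:layers} we may assume that (i) and~(iii), which depend only on
$\V$, hold for $k=m$.

Suppose that $|\mathcal C|\ge N$. Choose $N$ vertices of $\mathcal C$ that are
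joined to $\x$ by fewer than $N$ revealed edges. They lie in $B(x,Nb)$, so by~(i)
each of them has a vertex of $L_m$ within distance~$r$. These $N$ pairs are
distinct and unrevealed. If one of them is an edge, then $\dist(\x,L_m)\le N$.
The conditional probability that none is an edge is at most
$(1-\alpha r^{-\delta d})^N\le e^{-\alpha r}$.

Suppose that $|\mathcal C|<N$. Then $\mathcal C$ lies in $B(x,Nb)$ and does not
contain $\y$. If $\x\leftrightarrow\y$ and $\dist(\x,L_m)>N$, some edge leads from
$\mathcal C$ to a vertex outside $\mathcal C\cup L_m$. Either this vertex is weak
and the edge is longer than $b$, or the vertex is located outside $W_m$. By
Assumption~\ref{ass:1} and~(iii), summing over unit cubes, the first alternative
has conditional probability at most
\[
N\cdot C\,r\,\sigma_m^{-\delta}\,b^{-d(\delta-1)}
\le CN\,r^{\delta d+1}N^{-3}\le C/N .
\]
The second alternative requires an edge longer than $R_m/2$ from a vertex in
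$B(x,Nb)$ to a point of $\X$. We bound its probability without conditioning. Fix
$1<\beta<\delta\wedge\frac1\gamma$. As $\gamma>\frac12$ and
$1\wedge a^\delta\le a^\beta$, Assumption~\ref{ass:1} bounds the probability of an
edge between $(z,u)$ and $(z',u')$ by $C(uu')^{-\beta\gamma}|z-z'|^{-\beta d}$. By
Mecke's equation the expected number of such edges is at most
$C(Nb)^dR_m^{-d(\beta-1)}$.

All three bounds tend to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) Let $m$ be large and $|x-y|>R_m$. We combine Lemmas~\ref{lem:layers}
and~\ref{lem:diam} with Lemma~\ref{lem:entry}, applied to both $\x$ and $\y$.
Outside an event whose probability tends to zero as $m\to\infty$, uniformly in
$x,y$, we find that $\x\leftrightarrow\y$ implies
$\dist(\x,\y)\le\Lambda+C+2N_m$.

(b) Fix a large $m$ with $\P_{\x,\y}(G_m)\ge\frac12$ and $4m\ge C+D+2$, where $C$
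is the constant of Lemma~\ref{lem:diam}. Let $|x-y|>R_m$. Given a vertex set
satisfying~(i), choose $\z,\z'\in L_m$ within distance $r_m$ of $x$ and $y$,
respectively. Given $\V$, the event $G_m$ is increasing in the edges. Harris'
inequality therefore yields
\[
\P_{\x,\y}\big(G_m\cap\{\x\sim\z\}\cap\{\y\sim\z'\}\big)
\ge\tfrac12\,\alpha^2r_m^{-2\delta d}.
\]
The right-hand side does not depend on $x,y$. On this event
Lemma~\ref{lem:diam} gives $\dist(\x,\y)\le\Lambda+C-4m+2\le\Lambda-D$.
\end{proof}

\end{document}
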